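# Integrable modules over $U_q(\widehat{\mathfrak{sl}}(M|N))$: a short proof without root vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang proved that a simple integrable $U_q(\widehat{\mathfrak{sl}}(M|N))$-module with finite-dimensional weight spaces is a summand of a loop module at level zero, and a highest or lowest weight module at nonzero level. They also proved that nonzero levels occur only if $M$ or $N$ is $1$. We give a short proof of all these statements from the Drinfeld relations. A single Engel-type lemma replaces the root-vector computations and the PBW theorem, at both zero and nonzero level.

## 1. Introduction

**Previous results.** Simple integrable modules with finite-dimensional weight spaces were classified for affine Lie algebras by Chari [C] and Chari–Pressley [CP1], and for quantum affine algebras by Chari–Greenstein [CG]. For affine Lie superalgebras see [KW, RZ, WZ1] and, in the twisted case, [KRY]. H. Zhang [Z] described the finite-dimensional simple modules of the quantum loop superalgebra of $\mathfrak{sl}(M|N)$.

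The theorem below is due to Wu and R. B. Zhang [WZ2, Theorems 3.10, 3.11, 4.2 and 4.5], and theirs is the only proof I know. It rests on three appendices of computations with iterated $q$-brackets. It also uses the PBW spanning theorem of [Z], the structure theory of [CG], and adaptations of several theorems of Eswara Rao.

**What is new.** The proof is new, and uses none of these ingredients. It rests on three observations.

1. If the Dynkin diagram is processed from left to right, plain monomials can replace root vectors. On the relevant vectors, such a monomial depends, up to a scalar, only on the sum of its loop indices.
2. The identities needed then follow by polarization from three short identities that involve no loop indices.
3. The argument works unchanged when the loop indices are restricted to be nonnegative. This settles nonzero level.

The only outside results used are the finite-dimensional representation theory of $U_q(\mathfrak{sl}_2)$ and, to express the highest weight by polynomials, the rank one theorem of [CP2]. The case $M=N$ needs no separate treatment.

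From [WZ2] I keep the plan of removing one root at a time and two devices in §5.1: a dominance argument, and translating loop indices by a power of an even generator. Section 3 is in the spirit of [C]. The sign conflict behind part (B) is classical [KW, RZ].

## 2. Definitions and statement

### The algebra

Let $q\in\mathbb C^\times$ not be a root of unity. Write $[n]_q=(q^n-q^{-n})/(q-q^{-1})$ and $[2]=[2]_q$. Let $M,N\ge1$ and $r=M+N-1\ge2$. Put $l_i=1$ for $i\le M$, $l_i=-1$ for $i>M$, and $q_i=q^{l_i}$. For $1\le i,j\le r$ set
$$a_{ii}=l_i+l_{i+1},\qquad a_{i,i+1}=a_{i+1,i}=-l_{i+1},\qquad a_{ij}=0\ \text{ if }|i-j|>1 .$$
The node $M$ is *odd* and the other nodes are *even*. A *segment* $[a,b]$, with $1\le a\le b\le r$, is *odd* if it contains $M$ and *even* otherwise.

The superalgebra $U=U_q(\widehat{\mathfrak{sl}}(M|N))$ has generators $X_i^\pm(n)$, $h_i(s)$, $K_i^{\pm1}$, $D^{\pm1}$, $C^{\pm1/2}$, where $n\in\mathbb Z$ and $0\ne s\in\mathbb Z$. Only the $X_M^\pm(n)$ are odd. We write $[x,y]_u=xy-(-1)^{|x||y|}uyx$ and $[x,y]=[x,y]_1$. The relations are as follows [Y; WZ2, Definition 2.1].

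The elements $K_i,D,C^{1/2}$ generate an abelian group $T$, and $C^{1/2}$ is central. A *weight* is a character of $T$, and weights are written additively. Under conjugation, $X_j^\pm(n)$ has weight $\pm\alpha_j+n\delta$ and $h_j(s)$ has weight $s\delta$. Here $\alpha_j(K_i)=q^{a_{ij}}$ and $\delta(D)=q$, and their other values on the generators of $T$ are $1$. The grading defined by $D$ is called the *degree*. Next,
$$[h_i(s),X_j^\pm(n)]=\pm\frac{[sl_ia_{ij}]_{q_i}}{s}C^{\mp|s|/2}X_j^\pm(n+s),\tag{1}$$
$$[h_i(s),h_j(t)]=\delta_{s,-t}\,\kappa_{ij}(s)(C^s-C^{-s}),\tag{2}$$
$$[X_i^+(m),X_j^-(n)]=\delta_{ij}\frac{C^{(m-n)/2}\phi_i^+(m+n)-C^{(n-m)/2}\phi_i^-(m+n)}{q_i-q_i^{-1}},\tag{3}$$
where
$$\phi_i^\pm(z)=\sum_n\phi_i^\pm(n)z^n=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{s>0}h_i(\pm s)z^{\pm s}\Big).$$
About the scalars $\kappa_{ij}(s)$ we need only that $\kappa_{ii}(1)\neq0$ for $i\ne M$. Finally, for $x=X^\pm$,
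$$\begin{aligned}
&[x_i(m),x_j(n)]=0&&(a_{ij}=0),\\
&[x_i(m+1),x_j(n)]_{q^{\pm a_{ij}}}+[x_j(n+1),x_i(m)]_{q^{\pm a_{ij}}}=0&&(a_{ij}\ne0),\\
&\mathrm{Sym}_{m,n}[x_i(m),[x_i(n),x_j(k)]_{q^{-1}}]_q=0&&(i\neq M,\ |i-j|=1),\\
&\mathrm{Sym}_{n,u}[[[x_{M-1}(m),x_M(n)]_{q^{-1}},x_{M+1}(k)]_q,x_M(u)]=0&&(M,N>1).
\end{aligned}\tag{4}$$

### Modules

Modules are $\mathbb Z_2$-graded. A *weight vector* is a nonzero $T$-eigenvector of pure parity. Call a $U$-module $V$ *admissible* if it is a direct sum of finite-dimensional weight spaces $V_\mu$ and is integrable, meaning that all $X_i^\pm(n)$ act locally nilpotently.

For an even node $i$ and $n\in\mathbb Z$, the elements $X_i^+(n)$, $X_i^-(-n)$, $C^nK_i$ satisfy the relations of $U_{q_i}(\mathfrak{sl}_2)$. An admissible module is a direct sum of finite-dimensional simple modules over this algebra [J, Chapter 2]. So each of its weights satisfies
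$$\mu(K_i)=\pm q_i^{\mu_i},\qquad \mu(C)=\pm q^{\ell}=\pm q_i^{\ell_i}$$
with integers $\mu_i$, $\ell$ and $\ell_i=l_i\ell$. The module has *type 1* if all these signs are $+$. It has *level* $\ell$ if $C$ acts by one of the scalars $\pm q^\ell$. Every admissible module is a direct sum of modules that have a level. We will also use the following standard fact.

**(S)** Let $m=\mu_i+n\ell_i$. If $m\ge0$, then $X_i^-(-n)^m$ is injective on $V_\mu$. If $m\le0$, then $X_i^+(n)^{-m}$ is injective on $V_\mu$.

**The loop triangular decomposition.** Let $U'\subset U/(C^{1/2}-1)$ be generated by all the generators except $D^{\pm1}$, and let $U'_n$ be its part of degree $n$. Let $H\subset U'$ be the commutative subalgebra generated by the $K_i^{\pm1}$ and $h_i(s)$. Let $\mathfrak n^\pm$ be the linear span of all $X_i^\pm(n)$.

For a character $\psi$ of $H$, let $\Delta(\psi)$ be the $U'$-module generated by a vector $v_\psi$, of either parity, subject to $\mathfrak n^+v_\psi=0$ and $hv_\psi=\psi(h)v_\psi$ for $h\in H$. The simple highest weight module $V(\psi)$ is the quotient of $\Delta(\psi)$ by the largest submodule contained in $\mathfrak n^-\Delta(\psi)$.

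For $\gamma\in\mathbb C$, the *loop module* $L(V(\psi);\gamma)$ is $V(\psi)\otimes\mathbb C[t^{\pm1}]$, with
$$x(w\otimes t^n)=xw\otimes t^{n+m}\quad(x\in U'_m),\qquad D(w\otimes t^n)=q^{\gamma+n}w\otimes t^n .$$
We write $V(\psi)=V(P,f,c,Q)$ if there are polynomials $P_i$ $(i\ne M)$ and $Q$ in $1+z\mathbb C[z]$ such that
$$\psi(\phi_i^\pm(z))=q_i^{\deg P_i}\frac{P_i(zq_i^{-1})}{P_i(zq_i)}\quad\text{(expanded in powers of }z^{\pm1}),\tag{5}$$
$$\psi(K_M)=c,\qquad \psi\big(\phi_M^+(z)-\phi_M^-(z)\big)=(q-q^{-1})f(z),\qquad Q(z)f(z)=0.\tag{6}$$

**The standard triangular decomposition.** Let $U_{\ge0}$ be the subalgebra generated by $T$, the $X_i^\pm(n)$ with $n\ge0$, and the $h_i(s)$ with $s>0$. A *standard highest weight vector* is a weight vector killed by all $X_i^+(0)$ and by every element of $U_{\ge0}$ of positive degree. Standard lowest weight vectors are defined by reversing all signs.

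A standard highest weight vector is killed by all the generators of the positive part in [WZ2, Proposition 2.2]. It is also killed by the affine Chevalley generator $E_0$. Indeed, up to a scalar and a factor from $T$, this generator is a $q$-bracket of $X_1^-(1),X_2^-(0),\dots,X_r^-(0)$; see [Y] and [Z, Theorem 5.2].

**Theorem** (Wu–Zhang). *Let $V\neq0$ be an admissible module of level $\ell$.*

**(A)** *Suppose $V$ is simple and $C^{1/2}$ acts as $1$. Then $V$ is generated by a weight vector $v$ such that $\mathfrak n^+v=0$ and $Hv$ is a simple $H[D^{\pm1}]$-module. Moreover, $V$ is isomorphic to a direct summand of some $L(V(\psi);\gamma)$ with $\dim V(\psi)<\infty$. If $V$ has type 1, then $V(\psi)=V(P,f,c,Q)$ for some $(P,f,c,Q)$.*

**(B)** *If $M,N\ge2$, then $\ell=0$. Thus $C$ acts as the identity on every admissible module of type 1.*

**(C)** *Let $M=1$ or $N=1$, so that $\ell_i$ is the same for all even nodes $i$. If $V$ is simple and $\ell_i>0$ (respectively $\ell_i<0$), then $V$ is generated by a standard highest (respectively lowest) weight vector.*

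## 3. Weights along even roots

Let $\Lambda$ be the group of weights $\mu$ with $\mu(K_i)\in\pm q^{\mathbb Z}$ for all even nodes $i$. It contains $\delta$, the $\alpha_j$, and all weights of admissible modules. The maps $\mu\mapsto\mu_i$ are additive on $\Lambda$. We have $(\alpha_i)_i=2$, and $(\alpha_j)_i=-1$ if $|i-j|=1$.

**Lemma 1.** *Let $V$ be admissible of level $\ell$. Let $\mu\in\Lambda$, let $[a,b]$ be an even segment, and put $\beta=\alpha_a+\dots+\alpha_b$ and*
$$\Sigma=\{(k,n)\in\mathbb Z^2: V_{\mu+k\beta+n\delta}\neq0\}.$$

*(a) If $\ell=0$, then $|k|$ is bounded on $\Sigma$.*

*(b) If $\ell_b>0$ (respectively $\ell_b<0$), then $\Sigma$ has only finitely many points with $n\ge0$ (respectively $n\le0$).*

*Proof.* By (S), the reflections $\nu\mapsto\nu-\nu_i\alpha_i$ at even nodes permute the weights of $V$. They fix $\delta$, and applying them for $i=a,\dots,b-1$ in turn takes $\beta$ to $\alpha_b$. So we may assume $\beta=\alpha_b$.

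Choose $k_0$ with $\mu_b+2k_0\in\{0,1\}$. For fixed $n$, the space $\bigoplus_kV_{\mu+k\beta+n\delta}$ is a direct sum of finite-dimensional simple $U_{q_b}(\mathfrak{sl}_2)$-modules. Each of them meets the finite-dimensional weight space with $k=k_0$. Hence every row of $\Sigma$ (with $n$ fixed) is finite, and every nonempty row contains $(k_0,n)$. By (S), for any $n'\in\mathbb Z$,
$$(k,n)\in\Sigma\ \text{ and }\ \mu_b+2k+(n-n')\ell_b>0\quad\Longrightarrow\quad(k-1,n')\in\Sigma .\tag{7}$$

(a) Let $(k,n)\in\Sigma$. If $\mu_b+2k>0$, then $(k-1,0)\in\Sigma$. Likewise, if $\mu_b+2k<0$, then $(k+1,0)\in\Sigma$. Since row $0$ is finite, $|k|$ is bounded.

(b) Let $\ell_b>0$. If column $k$ contains points with arbitrarily large $n$, then by (7) all of column $k-1$ lies in $\Sigma$. By induction so do all columns further left, which contradicts the finiteness of rows. So column $k_0$ is bounded above, and only finitely many rows with $n\ge0$ are nonempty. For $\ell_b<0$, replace $n$ by $-n$. ∎

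## 4. An Engel-type lemma

Fix a sign $\varepsilon$, and let $J$ be one of $\mathbb Z$, $\mathbb Z_{\ge0}$, $\mathbb Z_{\le0}$. In this section all loop indices lie in $J$. Write $x_i(n)=X_i^\varepsilon(n)$. Let $A_i$ be the span of the $x_i(n)$, $n\in J$, and put $A_0=0$. Let $\mathcal N$ be the unital algebra generated by the $A_i$.

Let $E$ be any module over the algebra generated by $T$ and $\mathcal N$ that is a direct sum of weight spaces. Write $u\sim u'$ if $u=\lambda u'$ for a nonzero scalar $\lambda$.

The relations (4) give the following.

* **(R1)** $A_i$ and $A_j$ commute if $|i-j|>1$, and $e^2=0$ for $e\in A_M$.
* **(R2)** If $A_iu=0$, then $x_i(m+1)x_{i+1}(n)u\sim x_i(m)x_{i+1}(n+1)u$.
* **(R3)** $[2]\,efe=e^2f+fe^2$ for $e\in A_i$, $f\in A_{i\pm1}$, $i\ne M$.
* **(R4)** $edef+efed+defe+fede=[2]\,edfe$ for $d\in A_{M-1}$, $e\in A_M$, $f\in A_{M+1}$, when $M,N>1$.

The last two hold for arbitrary linear combinations $e$ because the Serre relations are symmetrized.

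For $1\le b\le r$ and $1\le a\le b+1$, put
$$E_b=\{v\in E: A_iv=0\text{ for all }i<b\},\qquad E_{a,b}=\{v\in E_b:A_{a-1}A_a\cdots A_bv=0\}.$$
These spaces form a chain
$$E=E_{1,1}\supset E_{2,1}=E_{1,2}\supset E_{2,2}\supset E_{3,2}=E_{1,3}\supset\dots\supset E_{r+1,r},\tag{8}$$
whose last term is the common kernel of all the $A_i$.

For a segment $[a,b]$, let $s(n)=s_{a,b}(n)$ be the monomial $x_a(0)\cdots x_b(0)$ with one index $0$ changed to $n$. The change is made at node $M$ if the segment is odd, and at node $a$ otherwise.

**Lemma 2** (sliding). *If $v\in E_b$, then $x_a(n_a)\cdots x_b(n_b)v\sim s(n_a+\dots+n_b)v$.*

*Proof.* For $a\le i<b$, the vector $x_{i+2}(n_{i+2})\cdots x_b(n_b)v$ is killed by $A_i$, by (R1). So (R2) moves a unit between $n_i$ and $n_{i+1}$. Such moves, made within $J$, connect any two tuples with the same sum. ∎

The next lemma contains all the computation with Serre relations that we need. First note that (R3) remains true if $f$ is multiplied on either side by elements that commute with $e$. This gives two identities for $v\in E_b$ and $a<b$:
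$$p\,e^2v=[2]\,e\,p\,e\,v\qquad(b\neq M,\ e\in A_b,\ p\in A_a\cdots A_{b-1}),\tag{9}$$
$$e^2p\,p'v=[2]\,e\,p\,e\,p'v\qquad(a\ne M,\ e\in A_a,\ p,p'\in A_{a+1}\cdots A_b).\tag{10}$$
For (9), use $pv=0$. For (10), first use $ev=0$ to get $e^2p'v=0$, and then apply $[2]epe=e^2p+pe^2$ to $p'v$.

**Lemma 3.** *Let $v\in E_b$, choose any elements $e_i\in A_i$, and put $s=e_a\cdots e_b$. Then:*

*(i) $e_isv=0$ for $a\le i<b$.*

*(ii) $s^2v=0$ if $[a,b]$ is odd.*

*(iii) If $e_{a-1}sv=0$, then $e_{a-1}s^2v=0$.*

*Proof.* (i) The vector $u=e_{i+2}\cdots e_bv$ is killed by $e_{i-1}$ and $e_i$. So $e_i^2e_{i+1}u=0$, by (R3) or (R1). This settles the case $i=a$.

For $i>a$ it suffices, by (R1), to show that $e_ie_{i-1}e_ie_{i+1}u=0$. If $i=M$, apply (R4) to $u$: every other term vanishes. If $i\ne M$, then $[2]e_ie_{i-1}e_i=e_i^2e_{i-1}+e_{i-1}e_i^2$, and both terms kill $e_{i+1}u$.

For (ii) and (iii) we use induction on $b-a$. If $a<b$ and $b\ne M$, put $p=e_a\cdots e_{b-1}$ and $v'=e_b^2v$. Then $v'\in E_{b-1}$, and (9) gives
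$$[2]\,s^2v=p^2v'.\tag{11}$$

(ii) If $b>M$, use (11) and induction. If $a<M=b$, then (10) gives $[2]s^2v=e_a^2(e_{a+1}\cdots e_b)^2v$, which is zero by induction. If $a=M=b$, use (R1).

(iii) We may assume $a>1$ and, by (ii), that $[a,b]$ is even. Apply (9) to the segment $[a-1,b]$:
$$e_{a-1}\cdots e_{b-1}e_b^2v=[2]\,e_be_{a-1}sv=0 .$$
If $a=b$, this is the claim. If $a<b$, it says that $e_{a-1}pv'=0$. Then $e_{a-1}p^2v'=0$ by induction, and (11) finishes the proof. ∎

**Lemma 4.** *The operators $s(n)=s_{a,b}(n)$ preserve $E_{a,b}$. If $[a,b]$ is odd, they anticommute on $E_{a,b}$.*

*Proof.* Anticommutativity is the polarization of Lemma 3(ii) in $e_M$. For the first assertion, observe that a function $F:J^3\to E$ satisfying
$$F(k,m,n)=-F(k,n,m),\qquad F(k,m,n)\sim F(k+m,0,n)\tag{12}$$
must vanish. Indeed,
$$F(k,m,n)\sim F(k+m,0,n)=-F(k+m,n,0)\sim F(k+m+n,0,0)=0 .$$

Let $v\in E_{a,b}$. The vectors $s(k)v$ are killed by $A_i$ for $i<a-1$ by (R1), and by $A_{a-1}$ by hypothesis. For $a\le i<b$ consider
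$$F(k,m,n)=x_i(n)\cdot x_a(0)\cdots x_i(m)\,x_{i+1}(k)\cdots x_b(0)\,v ,$$
where all indices other than $n,m,k$ are $0$. This function satisfies (12), by Lemma 3(i) polarized in $e_i$ and by sliding. So $F=0$, and sliding gives $A_is(k)v=0$. Hence $s(k)v\in E_b$.

If $a=1$, we are done. Otherwise consider
$$F(k,m,n)=x_{a-1}(k)\,s(m)\,s(n)\,v .$$
It is antisymmetric in $m,n$, because Lemma 3(iii) applies to every $s$ in the span of the $s(n)$. The second condition in (12) holds by sliding, because $s(n)v\in E_b$. So $F=0$, and sliding gives $s(n)v\in E_{a,b}$. ∎

**Proposition 5.** *Suppose $E\ne0$. Suppose that for every segment $[a,b]$ and every weight vector $v\in E_{a,b}$ there is $k$ such that*
$$s_{a,b}(n_1)\cdots s_{a,b}(n_k)v=0\quad\text{for all }n_1,\dots,n_k\in J.\tag{13}$$
*Then $E$ contains a weight vector killed by all the $A_i$.*

*Proof.* Given a weight vector $v\in E_{a,b}$, take a nonzero vector $s(n_1)\cdots s(n_j)v$ with $j\ge0$ maximal. It lies in $E_{a,b}$ by Lemma 4 and is killed by every $s(n)$. By sliding, it lies in $E_{a+1,b}$. Continue down the chain (8). ∎

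## 5. Level zero: proof of (A)

### 5.1. Singular vectors

We show that, for each sign $\varepsilon$, the module $V$ has a weight vector killed by $\mathfrak n^\varepsilon$. This subsection uses only (S) and Sections 3 and 4, which remain valid if the nodes are numbered from the other end. Renumbering moves the odd node from $M$ to $N$, so we may assume here that $M\ge2$.

Take $E=V$ and $J=\mathbb Z$. We check (13) for a vector $v\in E_{a,b}$ of weight $\mu$. The vector $s(n_1)\cdots s(n_k)v$ has weight
$$\nu=\mu+\varepsilon k(\alpha_a+\dots+\alpha_b)+(n_1+\dots+n_k)\delta .$$

*Case 1: $[a,b]$ is even.* Apply Lemma 1(a).

*Case 2: $a=M$.* By Lemma 4 the vector is killed by $x_{M-1}(0)$. If it is nonzero, (S) gives $0\le\varepsilon\nu_{M-1}=\varepsilon\mu_{M-1}-k$. This bounds $k$.

*Case 3: $a<M\le b$.* Put $p(n)=s_{a+1,b}(n)$. For each $j\in\{0,1\}$, the vectors $p(m)p(n)v$ with $m+n=j$ lie in one finite-dimensional weight space. So there is an integer $R$ such that, for both values of $j$, they are linear combinations of those with $|m-n|\le R$. By (10), sliding and Lemma 4,
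$$x_a(t)^2p(m)p(n)v=[2]\,x_a(t)p(m)\,x_a(t)p(n)v\sim s(m+t)s(n+t)v\qquad(t\in\mathbb Z).$$
Therefore, for all $m,n\in\mathbb Z$,
$$s(m)s(n)v\in\operatorname{span}\{s(m')s(n')v:\ m'+n'=m+n,\ |m'-n'|\le R\}.\tag{14}$$

Fix $k$, and suppose some $s(n_1)\cdots s(n_k)v$ is nonzero. Choose one with $\sum n_j^2$ minimal. By anticommutativity the $n_j$ are distinct, and any two factors can be moved next to $v$. If two indices differed by more than $R$, then (14) would give a nonzero product with a smaller sum of squares. Hence $k\le R+1$.

Proposition 5 now gives weight vectors $v$ and $v_-$ with $\mathfrak n^+v=0$ and $\mathfrak n^-v_-=0$.

### 5.2. The highest weight property

Let $U^\pm$ be the unital algebra generated by $\mathfrak n^\pm$. Relations (1)–(3) give $H\mathfrak n^\pm=\mathfrak n^\pm H$ and $U'=U^-HU^+=U^+HU^-$. They also give
$$\mathfrak n^\pm u=0\quad\Longrightarrow\quad \mathfrak n^\pm Hu=0\ \text{ and }\ \mathfrak n^\pm(\mathfrak n^\mp)^jHu\subset(\mathfrak n^\mp)^{j-1}Hu\quad(j\ge1).\tag{15}$$

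By simplicity, $V=U^-Hv=U^+Hv_-$. So $Hv\subset\sum_{j<k}(\mathfrak n^+)^jHv_-$ for some $k$. By (15), $(\mathfrak n^-)^k$ kills $Hv$, and hence
$$(\mathfrak n^-)^kV=0 .\tag{16}$$
In particular, the $H$-stable subspace $\mathfrak n^-V$ is proper.

Let $V^+=\{w\in V:\mathfrak n^+w=0\}$. For any weight vector $w\in V^+$ we have $V=U^-Hw=Hw+\mathfrak n^-V$, so $w\notin\mathfrak n^-V$. Since $V^+\cap\mathfrak n^-V$ is spanned by weight vectors, it is zero. Thus
$$V=V^+\oplus\mathfrak n^-V,\qquad V^+=Hw\ \text{ for every weight vector }w\in V^+ .\tag{17}$$
So $Hv=V^+$ is a simple $H[D^{\pm1}]$-module. This proves the first assertion of (A).

### 5.3. A finite-dimensional quotient

Let $v$ have weight $\mu$, and write $Dv=q^\gamma v$. The $q^{\gamma+n}$-eigenspace of $D$ is $U'_nv$. By (16) it has finitely many weights, so it is finite-dimensional.

By (17), every nonzero homogeneous element of the commutative graded algebra $\bar H=H/\operatorname{Ann}_H(v)$ is invertible. Its degree zero part is finite-dimensional, hence equals $\mathbb C$. So either $\bar H=\mathbb C$, or $\bar H=\mathbb C[y^{\pm1}]$ with $y$ homogeneous of some degree $d>0$.

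Choose a character $\psi$ of $H$ that factors through $\bar H$, and let $I$ be its kernel. By (17), the submodule $U'Iv\subset Iv+\mathfrak n^-V$ does not contain $v$. Hence $\bar V=V/U'Iv$ is a nonzero quotient of $\Delta(\psi)$, generated by the image $\bar v$ of $v$. We claim that $\dim\bar V<\infty$.

If $\bar H=\mathbb C[y^{\pm1}]$, then $y^{\pm1}$ act on $\bar v$ by nonzero scalars. So $U'_n\bar v=U'_{n+d}\bar v$ for all $n$, and $\bar V=\sum_{0\le n<d}U'_n\bar v$ is finite-dimensional.

If $\bar H=\mathbb C$, then all $h_i(s)$ kill $v$, and (3) gives
$$X_i^+(m)X_i^-(n)v=\delta_{m,-n}c_iv,\qquad c_i=\frac{\mu(K_i)-\mu(K_i)^{-1}}{q_i-q_i^{-1}} .$$
We show that every $c_i$ is zero.

* Let $i\ne M$. By (S) and (15), $\mu_i\ge0$ and $X_i^+(1)^{\mu_i}X_i^-(0)^{\mu_i}v$ is a nonzero element of $Hv=\mathbb Cv$. Its weight is $\mu+\mu_i\delta$. So $\mu_i=0$ and $c_i=0$.
* Since $a_{MM}=0$, the $\phi_M^\pm$ commute with the $X_M^-$. For $m,n>0$ this gives
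$$X_M^+(m)X_M^+(-m)\,X_M^-(n)X_M^-(-n)v=\delta_{mn}c_M^2v .$$
If $c_M\ne0$, the vectors $X_M^-(n)X_M^-(-n)v$, $n>0$, would be linearly independent in one weight space. So $c_M=0$.

Thus $\mathfrak n^-v\subset V^+\cap\mathfrak n^-V=0$, and $V=\mathbb Cv$. The claim follows.

### 5.4. The loop module

Let $W$ be a simple quotient of $\bar V$. By (16), $W\neq\mathfrak n^-W$. Since $\Delta(\psi)=\mathbb Cv_\psi+\mathfrak n^-\Delta(\psi)$, the kernel of $\Delta(\psi)\to W$ lies in the proper subspace $\mathfrak n^-\Delta(\psi)$. This kernel is a maximal submodule, so $W=V(\psi)$.

Let $\pi:V\to W$ be the projection. Define
$$\iota:V\to L(W;\gamma),\qquad \iota(w)=\pi(w)\otimes t^n\quad(w\in U'_nv).$$
This map is $U$-linear and nonzero, hence injective. The subspaces $t^j\iota(V)$, $j\in\mathbb Z$, are simple submodules. They span $L(W;\gamma)$ because $\pi$ is onto. So $L(W;\gamma)$ is semisimple, and $\iota(V)$ is a direct summand.

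Now let $V$ have type 1. By [CP2, Theorem 3.4], the highest weight of a finite-dimensional type 1 highest weight module over the quantum loop algebra $U_{q_i}(L\mathfrak{sl}_2)$ has the form (5). Applying this at each even node, to the submodule of $W$ generated by $v_\psi$, gives the polynomials $P_i$.

Since $\dim\operatorname{End}W<\infty$, some relation $\sum_{j=0}^mQ_jX_M^-(n-j)=0$ with $Q_0=1$ holds on $W$. By (1), commuting it with $h_i(\pm1)$, for a node $i$ adjacent to $M$, shows that it holds for every $n$. Apply it to $v_\psi$, and then apply $X_M^+(0)$. By (3), the result is $Q(z)f(z)=0$ with $Q=\sum Q_jz^j$. This is (6), and (A) is proved. ∎

## 6. Nonzero level

### Proof of (B)

The nodes $1$ and $r$ are even, with $\ell_1=\ell$ and $\ell_r=-\ell$. Suppose $\ell\ne0$, and let $\mu$ be a weight of $V$. Lemma 1(b), applied at both nodes, shows that $\bigoplus_nV_{\mu+n\delta}$ is finite-dimensional. This space is nonzero and stable under $h_1(\pm1)$. By (2), the commutator $[h_1(1),h_1(-1)]$ acts on it by a nonzero scalar. This is impossible, because a commutator has trace zero. ∎

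### Proof of (C)

Let $\ell_i>0$. By Lemma 1(b),
$$\text{for each }\nu\in\Lambda,\qquad V_{\nu+n\delta}=0\ \text{ for all large }n.\tag{18}$$
Take $J=\mathbb Z_{\ge0}$, and write $\mathcal N^\pm$ for the algebra $\mathcal N$ of Section 4 with $\varepsilon=\pm$.

We claim that $\mathcal N=\mathcal N^\pm$ acts locally finitely on $V$. Let $V_{\rm fin}$ be the span of the weight vectors $v$ with $\dim\mathcal Nv<\infty$. It is stable under $T$ and $\mathcal N$. Suppose that $E=V/V_{\rm fin}$ is nonzero.

Condition (13) holds in $E$. For an even segment this follows from Lemma 1(b). For an odd segment, (18) shows that only finitely many $s(n)$, $n\ge0$, act nontrivially on a given weight vector. By anticommutativity, a nonzero product in (13) involves only these operators, each at most once.

Proposition 5 therefore gives a weight vector $v\notin V_{\rm fin}$ with $x_i(n)v\in V_{\rm fin}$ for all $i$ and all $n\ge0$. By (18), only finitely many of these vectors are nonzero. So
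$$\mathcal Nv=\mathbb Cv+\sum_{i,n}\mathcal Nx_i(n)v$$
is finite-dimensional. This contradiction proves the claim.

By (18), the algebra $H^+$ generated by the $h_i(s)$, $s>0$, also acts locally finitely. Relations (1)–(3) give $U_{\ge0}=\mathcal N^-H^+\mathcal N^+\mathbb C[T]$. Hence $U_{\ge0}v$ is finite-dimensional for any weight vector $v$, say of weight $\mu$.

Since $\det(a_{ij})=\pm(M-N)\ne0$, each weight of $U_{\ge0}v$ is uniquely of the form $\mu+\sum k_i\alpha_i+n\delta$. Choose a weight vector in $U_{\ge0}v$ with $n$ maximal and, subject to that, with $\sum k_i$ maximal. It is a standard highest weight vector, and it generates $V$ by simplicity.

For $\ell_i<0$, use $J=\mathbb Z_{\le0}$ and minimize instead. ∎

## 7. Remarks on the converses

These remarks are not used above.

At level zero, H. Zhang proved that every $V(P,f,c,Q)$ is finite-dimensional [Z, Theorem 4.5]. So every simple summand of $L(V(P,f,c,Q);\gamma)$ is admissible, and (A) lists exactly the simple admissible modules of type 1 with $C^{1/2}=1$.

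At nonzero level, the highest weight in (C) is dominant integral for the even subalgebra, by $U_q(\mathfrak{sl}_2)$-theory. Corollary 4.6 of [WZ2] also asserts the converse, but that needs an extra condition, as it does for $q=1$ [KW, §2]. For example, take $(M,N)=(1,2)$ and the simple highest weight module with $K_1v=qv$ and $K_2v=Cv=q^{-1}v$. Its labels for the even affine $\mathfrak{sl}_2$ are $1$ and $0$, so the highest weight is dominant. The vector $w=X_1^-(0)v$ is nonzero, and $K_2w=q_2^2w$. If the module were integrable, (S) with $n=-1$ would give $X_2^-(1)w\neq0$. This vector has higher degree than $v$, which is impossible.
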